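\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ci}{{\rm i}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\FT}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}

\title{Complete thermalization in harmonic crystals\\ with velocity flips}
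\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pinned harmonic crystal with velocity flips on a periodic lattice of side $L$, in any dimension $d$. We prove that it thermalizes completely from arbitrary initial data. At every time $t\ge1$ and every site, each local correlation function agrees with its Gibbs value at the temperature predicted by Fourier's law, up to an error $O(t^{-1/2}+L^{-d})$ in units of the locally available energy density. Both terms in the error are optimal. The flip rate is arbitrary, and the harmonic forces only need to connect the lattice. This establishes the thermalization property proposed by Lukkarinen, whose theorem on the mean kinetic temperature we also extend and sharpen. As further results we obtain relaxation to the microcanonical state on the diffusive time scale, and a law of large numbers for the energy which holds at fixed times and down to microscopic lengths.
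\end{abstract}

\section{Introduction}
\label{sec:intro}

Fourier's law rests on the idea that a large system soon reaches local thermal equilibrium, whatever its initial state. A harmonic crystal does not behave in this way, since its phonons never scatter \cite{RLL67}. A minimal remedy is to reverse the velocity of each particle at independent Poisson times. The resulting \emph{velocity flip model} \cite{FFL94} conserves energy, and in the presence of pinning the energy is transported diffusively.

Lukkarinen \cite{L14} studied the thermalization of the pinned chain from arbitrary initial data. His main theorem \cite[Theorem 4.4]{L14} concerns the mean kinetic temperature of a chain of $L$ particles with energy density $\cE$. If the flip rate exceeds twice the largest phonon frequency, and a nondegeneracy condition holds, this profile follows a lattice heat equation up to an error $O(\cE Lt^{-3/2})$. He also formulated a much stronger goal: after a time $t_0\ll L^2$, \emph{every} local correlation function should be close to an equilibrium expectation. This property, called complete thermalization in \cite[Sec.~5]{L14}, was left open.

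Our main result is a proof of it. Let $F(t,x)$ be a homogeneous polynomial of degree $m$ in the positions and momenta near the site $x$ at time $t$, and let $\mean{F}_T$ be its Gibbs average at temperature $T$. We show that
\begin{align}\label{eq:intro}
 \bigl|\E F(t,x)-\mean{F}_{\theta(t,x)}\bigr|\le C\,\bigl(t^{-1/2}+L^{-d}\bigr)\,\Theta(t,x)^{m/2}
\end{align}
for all deterministic initial data, all $x$, and all $t\ge1$. Here $\theta$ solves the heat equation started from the initial energy profile, and $\Theta(t,x)$ is a weighted average of the same profile over distances of order $\sqrt t$ from $x$. For data with bounded local energies, the thermalization time is therefore independent of $L$. For arbitrary data with bounded total energy density, it is $o(L^2)$.

The model has been analyzed by several methods. The translation invariant stationary states of finite entropy density were classified in \cite{FFL94}. Simon \cite{Simon13} applied the relative entropy method to states which start close to local equilibrium, and the mean profiles of the unpinned chain were derived for more general data in \cite{KOS18}. Lukkarinen, Marcozzi and Nota \cite{LMN16} extended the results of \cite{L14}, under the same assumptions, to the full covariance matrix at diffusive times, including its first order correction. For a fixed finite system, convergence to the microcanonical measure was studied by Lykov and Malyshev \cite{LM15}.

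The closest result beyond second moments is due to Komorowski, Olla and Simon \cite{KOS26}. For the pinned nearest neighbor chain with any flip rate, they prove a law of large numbers for the energy averaged over macroscopic regions of space and time. They assume that the initial profile converges to a positive continuous function, and that the Fourier transform of the initial data obeys a fourth moment bound. To our knowledge, the local statistics arising from arbitrary initial data have not been identified before.

We improve on these results in three ways. Firstly, we prove (\ref{eq:intro}) in Theorem \ref{th:main}, and show in Proposition \ref{th:sharp} that its rate is optimal. Secondly, Theorem \ref{th:profile} extends the main theorem of \cite{L14} to all flip rates, all dimensions and all forces which connect the lattice, with errors that are local in the initial energy. Thirdly, Corollary \ref{th:lln} gives a law of large numbers with a rate, at fixed times, on all length scales much larger than the lattice spacing, and with no assumption on the initial data.

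The proof uses that the dynamics is a random orthogonal transformation. The moments of order $m$ thus form a tensor which evolves by a contraction semigroup. This semigroup does not preserve positivity and its dissipation is very degenerate, but we show that it still satisfies a Nash inequality. We then write a linear observable at time $t$ as the scalar product of two independent random vectors, one evolved forward and the other backward to an intermediate time. The dissipation estimate lets us insert random signs into this product, after which Gaussian moments follow from a concentration bound.

Several of the tools are adaptations of known ones. The decay estimates follow Nash \cite{Nash58}, with weights as in Davies \cite{Davies87}. Nash inequalities for moments of randomly rotated vectors, proved by path counting and dissection into boxes, were used by Marcinek and Yau \cite{MY20} for the eigenvector moment flow of \cite{BY17}. Recovering dissipation from commutators is the idea of hypocoercivity \cite{Villani09}; it was applied to oscillators with conservative noise in \cite{LO12} and combined with Nash's inequality in \cite{BDMMS}. The renewal equation for the second moments is taken from \cite{L14}.

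The paper is organized as follows. Sec.~\ref{sec:model} defines the model. Sec.~\ref{sec:global} develops the estimates for moment tensors and applies them to global equilibration. The temperature profile is treated in Sec.~\ref{sec:profile} and complete thermalization in Sec.~\ref{sec:LTE}. Sec.~\ref{sec:sharp} discusses optimality and what remains open. Two Appendices contain the estimates for the damped harmonic evolution and for the renewal equation.

\section{Velocity flip model on a torus}
\label{sec:model}

The particles are labelled by $\Lambda_L:=(\Z/L\Z)^d$, $d\ge1$. We measure distances by
\[
 |x|_L:=\frac L\pi\Bigl(\sum_{i=1}^d\sin^2\frac{\pi x_i}L\Bigr)^{1/2}.
\]
This defines a metric which is comparable to the Euclidean distance on the torus, and whose square is smooth. Fourier transforms are defined by $\FT f(k):=\sum_xf(x)\rme^{-\ci k\cdot x}$, and $*$ denotes convolution.

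\begin{assumption}\label{th:assump}
The flip rate $\gamma>0$ is arbitrary, and $\Phi:\Z^d\to\R$ has the following properties.
\begin{enumerate}
\item {\em (exponential decay)} $|\Phi(x)|\le C\rme^{-c|x|}$ for some $C,c>0$.
\item {\em (symmetry)} $\Phi(-x)=\Phi(x)$.
\item {\em (pinning)} $\FT\Phi(k)>0$ for all real $k$.
\item {\em (connectedness)} The support of $\Phi$ generates the group $\Z^d$.
\end{enumerate}
\end{assumption}

The first three conditions are those of \cite[Assumption 4.1]{L14}. The fourth is implied by the nondegeneracy condition in \cite[Assumption 4.3]{L14}. Indeed, if $\Phi$ is supported in $j\Z$ with $j\ge2$, then $\FT\Phi$ has a shorter period and the integral in that condition vanishes at it.

Set $\Phi_L(x):=\sum_{n\in\Z^d}\Phi(x+nL)$. We fix a finite set $Z\subset\Z^d\setminus\{0\}$ which generates $\Z^d$ and lies in the support of $\Phi$. We also fix $L_0\ge3$ such that $Z\subset(-L/2,L/2)^d$ and $|\Phi_L(z)|\ge|\Phi(z)|/2$ for all $z\in Z$ and $L\ge L_0$.

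\emph{Assumption \ref{th:assump} and $L\ge L_0$ are in force throughout.} Constants $C,c>0$ may change from line to line. They depend on $d,\Phi,\gamma$ and on fixed parameters such as observables and exponents. They never depend on $L$, on times, sites or length scales, or on the initial data.

The Hamiltonian is
\[
 H_L:=\frac12\sum_xp_x^2+\frac12\sum_{x,y}\Phi_L(x-y)q_xq_y ,
\]
and each $p_x$ changes sign at the rings of an independent Poisson clock of rate $\gamma/2$. We take the initial data to be deterministic and write $\E$ for the average over the clocks, and $\norm{\cdot}_r$ for the corresponding $L^r$-norm. Random initial data are covered by conditioning.

Let $\omega:=\FT\Phi^{1/2}$ and $\Omega:=\Phi_L^{1/2}$. Since $\omega^{\pm1}$ are analytic in a strip, $\Omega^{\pm1}$ are convolutions with kernels bounded by $C\rme^{-c|x|_L}$. We use the variables
\[
 \psi:=(u,p)\in\R^{\Lambda_L}\times\R^{\Lambda_L},\qquad u:=\Omega q,\qquad e_x:=\tfrac12(u_x^2+p_x^2).
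\]
Then $E:=H_L=\frac12|\psi|^2=\sum_xe_x$, and we set $\cE:=E/L^d$. Without a time argument, $\psi$ and $e_x$ refer to the initial data. The standard basis vectors are $\bu_x$ and $\bp_x$. A generic basis vector is denoted by $a$ or $b$; it also serves as an index, and in functions of position it stands for its site. The generator of the process is
\[
 (\mathcal LF)(\psi)=A\psi\cdot\nabla F(\psi)+\frac\gamma2\sum_x\bigl(F(\sigma_x\psi)-F(\psi)\bigr),
\]
where $A(u,p):=(\Omega p,-\Omega u)$ and $\sigma_x:=1-2\bp_x\bp_x^T$.

Thus $\psi(t)=U_t\psi$ for a random orthogonal matrix $U_t$. The matrix $\Sigma:=\prod_x\sigma_x$ anticommutes with $A$ and commutes with the flips. Reversing the clocks in time therefore shows that
\begin{align}\label{eq:reversal}
 U_t^T\ \text{ has the same law as }\ \Sigma U_t\Sigma .
\end{align}
For $0\le s\le t$ and any vector $\xi$ we have
\begin{align}\label{eq:split}
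 \xi\cdot\psi(t)=\eta\cdot\psi(s),\qquad\eta:=(U_tU_s^{-1})^T\xi ,
\end{align}
where $\eta$ is independent of $\psi(s)$ and has the law of $U_{t-s}^T\xi$.

In the Gibbs state $\mean{\cdot}_T$, the components of $\psi$ are independent centered Gaussians of variance $T\ge0$. The microcanonical state $\mean{\cdot}_E^{\rm mc}$ is the uniform measure on the sphere $|\psi|^2=2E$. A \emph{local observable} is a function $F$ of $(q_y,p_y)_{y\in\Lambda_0}$ for a fixed finite $\Lambda_0\subset\Z^d$, and $F(t,x)$ denotes its value at $(q_{x+y}(t),p_{x+y}(t))_{y\in\Lambda_0}$. A homogeneous polynomial of degree $m$ is a linear combination of $m$:th powers of linear forms, and $q=\Omega^{-1}u$. For such observables it therefore suffices to consider
\begin{align}\label{eq:linform}
 F(t,x)=(\xi\cdot\psi(t))^m,\qquad|\xi_a|\le C\rme^{-c|a-x|_L}.
\end{align}
In this case $\mean F_T=c_m(T|\xi|^2)^{m/2}$, where $c_m$ is the $m$:th moment of a standard Gaussian.

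Fourier's law involves the positive definite matrix
\begin{align}\label{eq:kappa}
 \kappa:=\frac1\gamma\int_{[-\pi,\pi]^d}\frac{\rmd k}{(2\pi)^d}\,\nabla\omega(k)\nabla\omega(k)^T .
\end{align}
Let $K_t$ be the $L$-periodization of the Gaussian heat kernel of $\partial_t=\nabla\cdot\kappa\nabla$. The predicted temperature is
\[
 \theta(t,x):=\sum_{y\in\Lambda_L}K_t(x-y)e_y .
\]
To measure errors we use the scales
\[
 \rho_t:=\sqrt{1+t},\qquad\ell_t:=\min(\rho_t,L),\qquad\vep_t:=\rho_t^{-1}+L^{-d},
\]
for which $\ell_t^{-d}\le\vep_t$. We set $[x]_\rho:=(1+|x|_L^2/\rho^2)^{1/2}$, fix an arbitrary exponent $\nu>d$, and define
\begin{align}\label{eq:Theta}
 h_t(x):=\ell_t^{-d}[x]_{\rho_t}^{-\nu},\qquad\Theta(t,x):=\sum_{y\in\Lambda_L}h_t(x-y)e_y .
\end{align}
We will use the elementary bounds $\sum_xh_t(x)\le C$, $[x+y]_\rho\le\sqrt2\,[x]_\rho[y]_\rho$, and
\begin{align}\label{eq:period}
 \sum_{n\in\Z^d}\rho_t^{-d}\rme^{-c|x+nL|/\rho_t}\le Ch_t(x),\qquad\sum_{y\in\Lambda_L}\rme^{-c|y|_L}h_t(x-y)\le Ch_t(x).
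\end{align}
In particular, $\theta\le C\Theta$ for $t\ge1$, and $\Theta\le C\min(E\ell_t^{-d},\max_ye_y)$.

Finally, for $\rho\ge1$ we call $w(x):=[x-x_0]_\rho^\alpha$ a \emph{$\rho$-weight}. Here $x_0$ is arbitrary, and constants may depend on $\alpha\in\R$. Weights act on $\psi$ by multiplication. As functions on $\R^d$ they satisfy
\begin{align}\label{eq:weights}
 w(x)\le C[x-y]_\rho^{|\alpha|}w(y),\qquad|\nabla w|\le C\rho^{-1}w,\qquad|\nabla^2w|\le C\rho^{-2}w .
\end{align}
Powers of a $\rho$-weight are $\rho$-weights, and $w=1$ is a $\rho$-weight for every $\rho$.

\section{Global evolution of the moment tensors}
\label{sec:global}

Fix $m\ge1$. We equip the symmetric $m$-tensors with the Euclidean scalar product, for which $(\xi^{\otimes m},\psi^{\otimes m})=(\xi\cdot\psi)^m$, and denote the norm by $\norm\cdot$. For a matrix $B$, let $B^{(m)}$ be the sum of its actions on the $m$ factors. Moments evolve by the semigroup
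\[
 \cP_t:=\E\,U_t^{\otimes m}=\rme^{t(A^{(m)}+S)},\qquad S:=\frac\gamma2\sum_x(\sigma_x^{\otimes m}-1).
\]
The two results of this section show that energy spreads at least diffusively, in the sense of all moments.

\begin{theorem}\label{th:global}
Let the local observable $F$ be a homogeneous polynomial of degree $m$. Then for all initial data, all $t\ge0$ and all $x$,
\[
 \bigl|\E F(t,x)-\mean F_E^{\rm mc}\bigr|\le C\,(E\ell_t^{-d})^{m/2}\,\rme^{-ct/L^2}.
\]
\end{theorem}

\begin{proposition}\label{th:decay}
Let $w$ be a $\rho$-weight, $0\le t\le\rho^2$ and $r\ge2$. Then for all $\psi$ and $\xi$,
\begin{align}
 \norm{\E(w\psi(t))^{\otimes m}}&\le C\ell_t^{-md/4}|w\psi|^m,\label{eq:decay1}\\
 \norm{\xi\cdot\psi(t)}_r&\le C\ell_t^{-d/2}|w^{-1}\xi|\,|w\psi|,\label{eq:decay2}\\
 \sum_aw(a)^2\norm{\psi_a(t)}_r^2&\le C|w\psi|^2 .\label{eq:decay3}
\end{align}
\end{proposition}

By (\ref{eq:reversal}), these estimates and those proven below also hold with $U_t^T$ in place of $U_t$. The rest of the section contains the proofs.

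For a given symmetric tensor $f$, an orthogonal matrix $U$ and an antisymmetric matrix $B$, set
\[
 \delta(U):=\norm{U^{\otimes m}f-f},\qquad N(B):=\norm{B^{(m)}f}.
\]
The triangle inequality gives
\begin{align}\label{eq:rules}
\begin{gathered}
 \delta(UU')\le\delta(U)+\delta(U'),\qquad\delta(\rme^B)\le N(B),\\
 N(UBU^{-1})\le N(B)+m\norm B_{\rm op}\,\delta(U).
\end{gathered}
\end{align}
Write $v\wedge v':=vv'^T-v'v^T$. Consider the graph on the basis vectors whose edges are the pairs $\{\bu_x,\bp_x\}$, and the pairs $\{\bp_x,\bp_y\}$ with $x,y$ nearest neighbors. We define
\[
 \cD_0(f):=\sum_x\delta(\sigma_x)^2,\qquad\cD(f):=\cD_0(f)+\sum_{\text{edges }\{a,b\}}N(a\wedge b)^2 .
\]
The form $\cD_0$ is the true dissipation, whereas $\cD$ also sees rotations of neighboring coordinates.

The operator $S$ is diagonal. It multiplies the component $f_{a_1\dots a_m}$ by $-\gamma n$, where $n\le m$ is the number of vectors $\bp_x$ which occur an odd number of times among the indices. Hence
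\begin{align}\label{eq:S}
 (f,Sf)=-\tfrac\gamma4\cD_0(f),\qquad\norm{Sf}^2\le C\cD_0(f),\qquad\cD_0(f)\le4m\norm f^2 .
\end{align}
Let $\Pi$ be the orthogonal projection which averages a tensor over all sign changes of the coordinates of $\psi$.

\begin{lemma}\label{th:paths}
For any symmetric tensor $f$ the following statements hold.
\begin{enumerate}
\item For any basis vectors $a_0,\dots,a_j$, we have $N(a_0\wedge a_j)\le C\sum_{i=1}^jN(a_{i-1}\wedge a_i)$, with $C$ independent of $j$.
\item If $B_x$ are antisymmetric and $|(B_x)_{ab}|\le C\rme^{-c|a-x|_L-c|b-x|_L}$, then $\sum_xN(B_x)^2\le C\cD(f)$.
\item $\norm{f-\Pi f}^2\le C\cD(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, we may erase loops and assume that the $a_i$ are distinct. The quarter turn $U_i:=\exp(\frac\pi2a_{i-1}\wedge a_i)$ maps $a_i$ to $a_{i-1}$. Thus $U_1\cdots U_{j-1}$ conjugates $a_{j-1}\wedge a_j$ into $a_0\wedge a_j$, and (\ref{eq:rules}) applies.

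For item 2, expand $B_x$ in the matrices $a\wedge b$, and join both $a$ and $b$ to $\bp_x$ by shortest paths. By item 1, $N(B_x)$ is bounded by a sum of the edge terms $N(a'\wedge b')$, with coefficients decaying exponentially in the distance of the edge from $x$. Young's inequality gives the claim.

The sign changes of single coordinates are commuting involutions, so $4\norm{f-\Pi f}^2$ is at most the sum of their $\delta^2$. These sign changes are $\sigma_x$ and $\exp(\pi\bu_x\wedge\bp_x)\sigma_x$, and item 3 follows from (\ref{eq:rules}).
\end{proof}

The key observation is that the harmonic evolution upgrades $\cD_0$ to $\cD$.

\begin{lemma}\label{th:hypo}
For any symmetric tensor $f$, $\displaystyle\int_0^1\rmd s\,\cD_0\bigl(\rme^{sA^{(m)}}f\bigr)\ge c\,\cD(f)$.
\end{lemma}

\begin{proof}
Set $v_x(s):=\rme^{-sA}\bp_x$ and $\sigma_x(s):=\rme^{-sA}\sigma_x\rme^{sA}=1-2v_xv_x^T$. Since $|v_x|=1$, we have $\sigma_x'=\sigma_xB_x$ with $B_x(s):=2v_x\wedge v_x'$. Moreover,
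\begin{align}\label{eq:B0}
 B_x(0)=-2\,\bp_x\wedge\sum_y\Omega(y-x)\bu_y,\qquad B_x'(0)=-2\,\bp_x\wedge\sum_y\Phi_L(y-x)\bp_y .
\end{align}
Consider the following two functions, whose values are tensors indexed by $x$ and are given the $\ell^2$-norm:
\[
 \Gamma(s):=\bigl(\sigma_x(s)^{\otimes m}f-f\bigr)_x,\qquad\Xi(s):=\bigl(B_x(s)^{(m)}f\bigr)_x .
\]
The integral in the Lemma equals $\norm\Gamma^2_{L^2(0,1)}$. We have
\[
 \Gamma_x'=\sigma_x(s)^{\otimes m}\Xi_x,\qquad\Gamma_x''=\sigma_x(s)^{\otimes m}\bigl(B_x^{(m)}\Xi_x+\Xi_x'\bigr),
\]
and in particular $\norm{\Gamma'}=\norm\Xi$. On $[0,1]$, the matrices $B_x,B_x',B_x''$ satisfy the hypothesis of item 2 of Lemma \ref{th:paths}. Hence $\norm{\Gamma''}_\infty+\norm{\Xi''}_\infty\le C\cD(f)^{1/2}$.

For a $C^2$-function $\phi$ from $[0,1]$ to a Hilbert space and any $\epsilon>0$, Taylor's formula on short intervals gives the interpolation inequality
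\[
 \norm\phi_\infty+\norm{\phi'}_\infty\le\epsilon\norm{\phi''}_\infty+C_\epsilon\norm\phi_{L^2(0,1)} .
\]
We apply it to $\Xi$, and then to $\Gamma$ with a smaller parameter. This shows that for every $\epsilon>0$
\begin{align}\label{eq:X}
 X:=\norm{\Gamma(0)}+\norm{\Xi(0)}+\norm{\Xi'(0)}\le\epsilon\,\cD(f)^{1/2}+C_\epsilon\norm\Gamma_{L^2(0,1)} .
\end{align}
It remains to prove $\cD(f)\le CX^2$, since then we can choose $\epsilon$ small in (\ref{eq:X}).

First, $\cD_0(f)=\norm{\Gamma(0)}^2$. Next, for $z\in Z$, (\ref{eq:B0}) gives
\[
 B_x'(0)-\sigma_{x+z}B_x'(0)\sigma_{x+z}=-4\Phi_L(z)\,\bp_x\wedge\bp_{x+z}.
\]
By (\ref{eq:rules}), therefore $\sum_xN(\bp_x\wedge\bp_{x+z})^2\le CX^2$. Every unit vector of $\Z^d$ is a sum of elements of $\pm Z$, so by item 1 of Lemma \ref{th:paths} the edges $\{\bp_x,\bp_y\}$ contribute at most $CX^2$ to $\cD(f)$.

Finally, let $\tilde\bu_y:=\sum_z\Omega(z-y)\bu_z$, so that $\bu_x=\sum_y\Omega^{-1}(x-y)\tilde\bu_y$. A quarter turn in the plane of $\bp_x$ and $\bp_y$ conjugates $\bp_y\wedge\tilde\bu_y=-\frac12B_y(0)$ into $\bp_x\wedge\tilde\bu_y$. Hence
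\[
 N(\bp_x\wedge\bu_x)\le C\sum_y\rme^{-c|x-y|_L}\bigl(N(B_y(0))+N(\bp_x\wedge\bp_y)\bigr).
\]
We bound $N(\bp_x\wedge\bp_y)$ along a shortest path, which only uses edges already controlled. Young's inequality then gives $\sum_xN(\bp_x\wedge\bu_x)^2\le CX^2$.
\end{proof}

\begin{corollary}\label{th:diss}
Let $w$ be a $\rho$-weight, $f$ a symmetric tensor, and $f_s:=w^{\otimes m}\cP_sf$. Then for all $s\ge0$,
\begin{align}
 \partial_s\norm{f_s}^2&\le C\rho^{-2}\norm{f_s}^2-\tfrac\gamma4\cD_0(f_s),\label{eq:diss1}\\
 \norm{f_{s+1}}^2&\le(1+C\rho^{-2})\norm{f_s}^2-c\,\cD(f_s).\label{eq:diss2}
\end{align}
\end{corollary}

\begin{proof}
Set $\tilde A:=wAw^{-1}-A$. By (\ref{eq:weights}), $\norm{\tilde A}_{\rm op}\le C/\rho$. Since $w$ commutes with the flips, $\partial_sf_s=(A^{(m)}+\tilde A^{(m)}+S)f_s$.

The matrix $\tilde A$ anticommutes with $\Sigma$, so $\tilde A^{(m)}$ interchanges the eigenspaces $\pm1$ of $\Sigma^{\otimes m}$. The part of $f_s$ in the eigenspace $-1$ consists of the components with odd $n$, and its squared norm is at most $\cD_0(f_s)/4$. Thus
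\[
 |(f_s,\tilde A^{(m)}f_s)|\le C\rho^{-1}\norm{f_s}\cD_0(f_s)^{1/2}.
\]
Since $A^{(m)}$ is antisymmetric, this and (\ref{eq:S}) prove (\ref{eq:diss1}).

It suffices to prove (\ref{eq:diss2}) at $s=0$. By Duhamel's formula and (\ref{eq:S}), for $s\le1$,
\[
 \norm{f_s-\rme^{sA^{(m)}}f_0}^2\le C\int_0^1\rmd s'\,\cD_0(f_{s'})+C\rho^{-2}\norm{f_0}^2 .
\]
As $\cD_0^{1/2}$ is a bounded seminorm, Lemma \ref{th:hypo} now implies
\[
 c\,\cD(f_0)\le\int_0^1\rmd s\,\cD_0(f_s)+C\rho^{-2}\norm{f_0}^2 .
\]
Inserting this into the integral of (\ref{eq:diss1}) over $[0,1]$ completes the proof.
\end{proof}

Let $\bar\Pi$ denote the average of $U^{\otimes m}$ over $U\in SO(2L^d)$.

\begin{lemma}\label{th:nash}
For any symmetric tensor $f$, we have $\norm{f-\bar\Pi f}^2\le CL^2\cD(f)$. If $f=\E\chi^{\otimes m}$ for a random vector $\chi$, then for all integers $1\le R\le L$,
\begin{align}\label{eq:nash}
 \norm f^2\le CR^2\cD(f)+CR^{-md/2}\bigl(\E|\chi|^m\bigr)^2 .
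\end{align}
\end{lemma}

\begin{proof}
Partition $\Lambda_L$ into boxes with sides in $[R,2R)$. Box $i$ contains $n_i\ge2R^d$ coordinates. Let $\Pi_i$ average over their rotation group $SO(n_i)$. If tensors are viewed as polynomials, the sum of $((a\wedge b)^{(m)})^2$ over the unordered pairs in the box is the spherical Laplacian in these coordinates. Its eigenvalues are $-j(j+n_i-2)$, $j\ge0$, and its kernel is the range of $\Pi_i$. Hence
\[
 \norm{f-\Pi_if}^2\le\frac1{n_i-1}\sum_{\{a,b\}\text{ in box }i}N(a\wedge b)^2 .
\]
Join each pair by the path which adjusts one lattice coordinate at a time. These paths have length at most $CR$, and each edge lies on at most $CR^{d+1}$ of them. By Lemma \ref{th:paths} and the Schwarz inequality, the right hand side is at most $CR^2$ times the sum of the edge terms of $\cD(f)$ in the box.

The projections $\Pi_i$ commute. Thus $\Pi':=\prod_i\Pi_i$ satisfies
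\[
 \norm{f-\Pi'f}^2\le\sum_i\norm{f-\Pi_if}^2\le CR^2\cD(f).
\]
The choice $R=L$ proves the first claim.

For a fixed vector $\chi$ with restrictions $\chi^{(i)}$ to the boxes, $\norm{\Pi'\chi^{\otimes m}}^2$ is the $m$:th moment of $\sum_i|\chi^{(i)}|^2s_i$. Here the $s_i$ are independent, and $s_i$ is a coordinate of a uniform unit vector in $\R^{n_i}$. Its odd moments vanish, and its even moments are at most those of a Gaussian of variance $1/n_i$. Therefore
\[
 \norm{\Pi'\chi^{\otimes m}}^2\le c_m\Bigl(\sum_i|\chi^{(i)}|^4/n_i\Bigr)^{m/2}\le CR^{-md/2}|\chi|^{2m}.
\]
Now (\ref{eq:nash}) follows from $\norm{\Pi'f}\le\E\norm{\Pi'\chi^{\otimes m}}$.
\end{proof}

Without weights, the last term in (\ref{eq:nash}) is controlled by conservation of energy. With weights we use the following substitute.

\begin{lemma}\label{th:wenergy}
If $w$ is a $\rho$-weight and $t\le\rho^2$, then $\E|w\psi(t)|^m\le C|w\psi|^m$.
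\end{lemma}

\begin{proof}
By Jensen's inequality we may assume $m=2n$. Let $Y:=|w\psi|^2$ and $B:=[w^2,\Omega]$, an antisymmetric matrix. The flips preserve $Y$, and $\mathcal LY=J:=2u\cdot Bp$. Since $J$ is linear in $p$,
\[
 \mathcal LJ=-\gamma J+J',\qquad J':=p\cdot[\Omega,B]p+u\cdot[\Omega,B]u .
\]
By (\ref{eq:weights}), $|J|\le C\rho^{-1}Y$. Symmetrizing the sum under $z\mapsto x+y-z$, we find
\[
 [\Omega,B]_{xy}=\sum_z\Omega(x-z)\Omega(z-y)\bigl(w(z)^2+w(x+y-z)^2-w(x)^2-w(y)^2\bigr).
\]
The last factor is a mixed second difference, so (\ref{eq:weights}) gives $|J'|\le C\rho^{-2}Y$. Consequently,
\[
 \mathcal L\Bigl(Y^n+\frac n\gamma Y^{n-1}J\Bigr)=\frac n\gamma\bigl((n-1)Y^{n-2}J^2+Y^{n-1}J'\bigr)\le C\rho^{-2}Y^n .
\]
If $\rho$ exceeds a suitable constant, the function on which $\mathcal L$ acts lies between $Y^n/2$ and $2Y^n$, and Gr\"onwall's inequality applies. Otherwise $t\le C$, and it suffices to use $\mathcal LY^n\le CY^n$.
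\end{proof}

\begin{proof}[Proof of Proposition \ref{th:decay}]
Normalize $|w\psi|=1$ and set $y_s:=\norm{\E(w\psi(s))^{\otimes m}}^2$. By Lemma \ref{th:wenergy}, $y_s\le C$ for $s\le\rho^2$. Combining (\ref{eq:diss2}) with (\ref{eq:nash}) gives, for some $c'\in(0,1]$ and all $1\le R\le L$, $s\le\rho^2$,
\[
 y_{s+1}\le(1+C\rho^{-2}-c'R^{-2})y_s+CR^{-2-md/2}.
\]
Let $j\ge1$ be an integer with $2j\le\rho^2$, and take $R:=\lfloor\epsilon\ell_j\rfloor$ for a small constant $\epsilon$. Suppose $R\ge1$. Since $R\le\epsilon\rho$ and $j/R^2\ge1/(2\epsilon^2)$, iterating $j$ times yields
\[
 y_{2j}\le\rme^{-c'/(4\epsilon^2)}y_j+C_\epsilon\ell_j^{-md/2}.
\]
We fix $\epsilon$ so small that $z_j:=\ell_j^{md/2}y_j$ then satisfies $z_{2j}\le\frac12z_j+C$. If $R=0$, then $\ell_{2j}\le C$ and the same inequality is trivial. Hence $z_j$ is bounded along the powers of two. By (\ref{eq:diss1}), $y_t\le Cy_j$ for $j\le t\le\rho^2$, and (\ref{eq:decay1}) follows.

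For (\ref{eq:decay2}), choose an even $m\ge r$ and use (\ref{eq:split}) at $s=t/2$:
\[
 \E(\xi\cdot\psi(t))^m=\bigl(\E(w^{-1}\eta)^{\otimes m},\,\E(w\psi(t/2))^{\otimes m}\bigr).
\]
Both factors are bounded by (\ref{eq:decay1}).

Finally, apply (\ref{eq:decay2}) to $\xi=a$ with a $\rho_t$-weight centered at $a$. This gives
\[
 \norm{\psi_a(t)}_r^2\le C\ell_t^{-d}\sum_b[a-b]_{\rho_t}^{-2|\alpha|-d-1}\psi_b^2 .
\]
Since $\rho_t\le\sqrt2\rho$, we have $w(a)^2\le C[a-b]_{\rho_t}^{2|\alpha|}w(b)^2$. Summing over $a$ proves (\ref{eq:decay3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
A rotation invariant polynomial depends only on $|\psi|$, so $\cP_t\bar\Pi=\bar\Pi\cP_t=\bar\Pi$. We use (\ref{eq:diss2}) with $w=1$ and $\rho\to\infty$, together with the first claim of Lemma \ref{th:nash}. They show that $\norm{\cP_t-\bar\Pi}_{\rm op}\le C\rme^{-ct/L^2}$. For $F$ as in (\ref{eq:linform}),
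\[
 \E F(t,x)-\mean F_E^{\rm mc}=\bigl(\cP_{t/3}^T\xi^{\otimes m},\,(\cP_{t/3}-\bar\Pi)\cP_{t/3}\psi^{\otimes m}\bigr),
\]
and the claim follows from (\ref{eq:decay1}) with $w=1$.
\end{proof}

\section{Thermalization of the temperature profile}
\label{sec:profile}

Let $T_{t,x}:=\E p_x(t)^2$ and $M:=A-\gamma\sum_x\bp_x\bp_x^T$. The matrix $\mathcal C_t:=\E\psi(t)\psi(t)^T$ satisfies
\[
 \partial_t\mathcal C_t=M\mathcal C_t+\mathcal C_tM^T+2\gamma\sum_yT_{t,y}\bp_y\bp_y^T .
\]
Hence for any $\xi$,
\begin{align}\label{eq:duhamel}
 \E(\xi\cdot\psi(t))^2=(\xi\cdot\rme^{tM}\psi)^2+\int_0^t\rmd s\sum_y2\gamma(\xi\cdot\rme^{sM}\bp_y)^2\,T_{t-s,y}.
\end{align}
For $\xi=\bp_x$ this is the renewal equation of \cite{L14},
\begin{align}\label{eq:renewal}
\begin{gathered}
 T_t=g_t+\int_0^t\rmd s\,\mu_s*T_{t-s},\\
 g_{t,x}:=(\bp_x\cdot\rme^{tM}\psi)^2,\qquad\mu_{t,x}:=2\gamma(\bp_x\cdot\rme^{tM}\bp_0)^2 .
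\end{gathered}
\end{align}
We define
\[
 \bar\mu_y:=\int_0^\infty\rmd s\,\mu_{s,y},\qquad\tau_x:=\gamma\int_0^\infty\rmd s\,g_{s,x},\qquad(D\tau)_x:=\gamma\sum_y\bar\mu_y(\tau_x-\tau_{x-y}).
\]
For $d=1$, $D$ is the diffusion operator of \cite{L14}.

\begin{theorem}\label{th:profile}
For all initial data, all $t\ge1$ and all $x\in\Lambda_L$,
\begin{align}
 |T_{t,x}-\cE|&\le C\cE\,(L/\ell_t)^d\,\rme^{-ct/L^2},\label{eq:prof1}\\
 |T_{t,x}-(\rme^{-tD}\tau)_x|&\le C\min\bigl(t^{-1}\Theta(t,x),\ \cE L^dt^{-1-d/2}\bigr).\label{eq:prof2}
\end{align}
\end{theorem}

For $d=1$ these bounds imply the two estimates of \cite[Theorem 4.4]{L14}, which are trivial for $t\le1$. The prefactor in the first of them is improved from $L^2/t$ to $L/\sqrt t$ before the diffusive time scale. If the initial local energies are bounded, the second error improves from $O(Lt^{-3/2})$ to $O(1/t)$. The thermalization period $O(L^{2/3})$ then becomes $O(1)$.

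We also need a version for other quadratic observables. Appendix \ref{sec:applocal} defines the finite volume diffusion matrix $\kappa_L$ and shows that $|\kappa_L-\kappa|\le C\rme^{-cL}$. Let $K_t^L$ and $\theta_L$ be defined like $K_t$ and $\theta$, with $\kappa_L$ in place of $\kappa$.

\begin{proposition}\label{th:cov}
Suppose $|\xi_a|\le C\rme^{-c|a-x|_L}$ and $t\ge1$. Then
\[
 \bigl|\E(\xi\cdot\psi(t))^2-|\xi|^2\theta_L(t,x)\bigr|\le C\rho_t^{-1}\Theta(t,x),\qquad|\theta_L(t,x)-\theta(t,x)|\le C\rme^{-cL}\Theta(t,x).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:profile}]
The bound (\ref{eq:prof1}) is Theorem \ref{th:global} for $F=p_0^2$.

Let $t\ge1/2$ and $0\le s\le t/2$. Differentiating the Gaussian kernel and using (\ref{eq:period}) gives
\begin{align}\label{eq:gauss}
 |K^L_{t-s}(x)-K^L_t(x)|\le Cs\rho_t^{-2}h_t(x),\qquad|K_t^L(x+z)-K_t^L(x)|\le C\rho_t^{-1}(1+|z|_L)^Ch_t(x).
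\end{align}
By (\ref{eq:Mdecay}) and the Schwarz inequality, for all $s\ge0$,
\begin{align}\label{eq:gbound}
 (a\cdot\rme^{sM}\psi)^2\le C\rme^{-cs}\sum_z\rme^{-c|a-z|_L}e_z .
\end{align}
In particular this bounds $g_{s,y}$, and it implies $h_t*g_s\le C\rme^{-cs}\Theta(t,\cdot)$.

The solution of (\ref{eq:renewal}) is
\[
 T_t=g_t+\int_0^t\rmd s\,G_{t-s}*g_s ,
\]
where $G$ is the Green's function of Proposition \ref{th:green}. That Proposition and (\ref{eq:gauss}) show that $|G_{t-s}-\gamma K_t^L|\le C(1+s)\rho_t^{-2}h_t$ for $s\le t/2$. For all $s\le t$ we have $G_{t-s}\le Ch_{t-s}\le C\rho_t^dh_t$. Thus $g_t$ and the times $s\ge t/2$ contribute at most $C\rme^{-ct}\Theta$, and we obtain
\begin{align}\label{eq:Ttau}
 |T_{t,x}-(K_t^L*\tau)(x)|\le C\rho_t^{-2}\Theta(t,x).
\end{align}
By (\ref{eq:greenx}), $K_t^L*\tau$ may be replaced by $\rme^{-tD}\tau$ with an error of the same size. This proves the first alternative in (\ref{eq:prof2}).

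For the second, we repeat the argument in Fourier space, at the dual lattice points $k\in(-\pi,\pi]^d$. We have $|\FT g_s(k)|\le CE\rme^{-cs}$. By (\ref{eq:greenk}), $\FT G$ is bounded, and for $s\le t/2$
\[
 |\FT G_{t-s}(k)-\gamma\rme^{-t\FT D(k)}|\le C(1+s)\bigl(|k|^2\rme^{-ct|k|^2}+\rme^{-ct}\bigr).
\]
Hence $|\FT T_t(k)-\rme^{-t\FT D(k)}\FT\tau(k)|\le CE(|k|^2\rme^{-ct|k|^2}+\rme^{-ct})$. The claim follows because $L^{-d}\sum_k|k|^2\rme^{-ct|k|^2}\le Ct^{-1-d/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:cov}]
The second bound follows by differentiating the Gaussian kernel with respect to $\kappa$.

For the first, let $t\ge1/2$, $\varphi(y):=K_t^L(x-y)$ and $(u_s,p_s):=\rme^{sM}\psi$. Then
\[
 \partial_s\,\tfrac12(u_s\cdot\varphi u_s+p_s\cdot\varphi p_s)=u_s\cdot[\varphi,\Omega]p_s-\gamma\sum_y\varphi(y)g_{s,y}.
\]
Integration gives $\sum_y\varphi(y)(\tau_y-e_y)=\int_0^\infty\rmd s\,u_s\cdot[\varphi,\Omega]p_s$. By (\ref{eq:gauss}) and (\ref{eq:gbound}), this is $O(\rho_t^{-1}\Theta(t,x))$. Together with (\ref{eq:Ttau}) we get
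\[
 |T_{t,x}-\theta_L(t,x)|\le C\rho_t^{-1}\Theta(t,x).
\]

Now let $t\ge1$. For $s\le t/2$, the last bound and (\ref{eq:gauss}) imply
\[
 |T_{t-s,y}-\theta_L(t,x)|\le C\rho_t^{-1}(1+s+|x-y|_L)^C\,\Theta(t,x).
\]
For all $s\le t$, (\ref{eq:decay2}) gives $T_{t-s,y}\le C\rho_t^d(1+|x-y|_L)^\nu\Theta(t,x)$. We insert these bounds into (\ref{eq:duhamel}). The kernel there is bounded by $C\rme^{-cs-c|x-y|_L}$, and by (\ref{eq:mass}) its total mass is $|\xi|^2$. The first term of (\ref{eq:duhamel}) and the times $s\ge t/2$ contribute at most $C\rme^{-ct}\Theta(t,x)$. This proves the claim.
\end{proof}

\section{Complete thermalization}
\label{sec:LTE}

We can now state the main result.

\begin{theorem}\label{th:main}
Suppose Assumption \ref{th:assump} holds and $\nu>d$. Let the local observable $F$ be a homogeneous polynomial of degree $m$. Then there is $C>0$, depending only on $d,\Phi,\gamma,\nu$ and $F$, such that
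\begin{align}\label{eq:main}
 \bigl|\E F(t,x)-\mean F_{\theta(t,x)}\bigr|\le C\bigl(t^{-1/2}+L^{-d}\bigr)\,\Theta(t,x)^{m/2}
\end{align}
for all $L\ge L_0$, all initial data, all $t\ge1$ and all $x\in\Lambda_L$.
\end{theorem}

If $\max_ye_y\le C$, the error is $O(t^{-1/2}+L^{-d})$. If only $\cE\le C$ is known, we can use $\Theta\le\cE(L/\ell_t)^d$. The error then tends to zero, as $L\to\infty$, whenever $t\gg L^{2md/(md+2)}$. This is earlier than the diffusive time scale for every $m$, even if a single site carries all of the energy. For random initial data with $H_L^{m/2}$ integrable, (\ref{eq:main}) can be averaged. The local state is then approximated by the mixture of Gibbs states determined by the law of $\theta(t,x)$.

The first corollary passes from moments to distributions. It applies in particular to the local generating functions considered in \cite{L14}.

\begin{corollary}\label{th:law}
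Let $F$ be a bounded continuous local observable. Let $F^\Theta(t,x)$ denote its value after the positions and momenta have been divided by $\Theta(t,x)^{1/2}$. Then, as $\min(t,L)\to\infty$,
\[
 \E F^\Theta(t,x)-\mean F_{\theta(t,x)/\Theta(t,x)}\to0,
\]
uniformly in $x$ and in the nonzero initial data.
\end{corollary}

The second shows that Fourier's law describes individual realizations. Below, $|\cdot|_1$ and $|\cdot|_2$ denote the $\ell^1$- and $\ell^2$-norms.

\begin{corollary}\label{th:lln}
Let $r\ge2$, $t\ge2$, $x\in\Lambda_L$ and $\varphi:\Lambda_L\to\R$. Set $\tilde\varphi(y):=[y-x]_{\rho_t}^\nu\varphi(y)$. Then for all initial data,
\[
 \Bigl\Vert\sum_y\varphi(y)\bigl(e_y(t)-\theta(t,y)\bigr)\Bigr\Vert_r\le C\,\Theta(t,x)\bigl(|\tilde\varphi|_2+\vep_t^{1/2}|\tilde\varphi|_1\bigr).
\]
\end{corollary}

For the average over a cube of side $R\le\ell_t$ containing $x$, the bound is $C\Theta(t,x)(R^{-d/2}+\vep_t^{1/2})$. For $t\ge cL^2$ and $\varphi(y)=L^{-d}\phi(y/L)$, it is $C\cE L^{-1/2}\sup|\phi|$.

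The proofs rely on a concentration estimate for diagonal quadratic forms.

\begin{lemma}\label{th:conc}
Let $w$ be a $\rho$-weight, $2\le t\le\rho^2$ and $r\ge2$. Let $Q$ be a diagonal matrix with entries $Q_a$, and set $\tilde Q_a:=w(a)^{-2}Q_a$. Then $Y:=\psi(t)\cdot Q\psi(t)$ satisfies
\[
 \norm{Y-\E Y}_r\le C\ell_t^{-d}|w\psi|^2\bigl(|\tilde Q|_2+\vep_t^{1/2}|\tilde Q|_1\bigr).
\]
\end{lemma}

\begin{proof}
Normalize $|w\psi|=1$. Set $Q(s):=\E\,U_s^TQU_s$ and $\tilde Q(s):=w^{-1}Q(s)w^{-1}$. The process $\psi(s)\cdot Q(t-s)\psi(s)$, $0\le s\le t$, is a martingale running from $\E Y$ to $Y$. It is the integral, against the compensated clocks, of the jumps
\[
 \Delta_y(s)=-4p_y(s)\;b_y\cdot\psi(s),
\]
evaluated at $s^-$. Here $b_y$ is the column $Q(t-s)\bp_y$ with its diagonal entry removed. Let $\tilde b_y$ be defined in the same way from $\tilde Q(t-s)$.

Kunita's inequality for compensated Poisson integrals \cite[Theorem 4.4.23]{Applebaum} states that, with $C$ depending only on $r$ and $\gamma$,
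\[
 \E|Y-\E Y|^r\le C\,\E\Bigl(\int_0^t\rmd s\sum_y\Delta_y(s)^2\Bigr)^{r/2}+C\,\E\int_0^t\rmd s\sum_y|\Delta_y(s)|^r .
\]
Set $\beta(s):=\sum_y\norm{\Delta_y(s)}_r^2$. By Minkowski's inequality and $\sum_y\norm{\Delta_y}_r^r\le\beta^{r/2}$,
\begin{align}\label{eq:beta}
 \norm{Y-\E Y}_r^2\le C\Bigl(\sup_{s\le t}\beta(s)+\int_0^t\rmd s\,\beta(s)\Bigr).
\end{align}
H\"older's inequality and (\ref{eq:decay2}), applied to $\xi=b_y$, give
\begin{align}\label{eq:beta2}
 \beta(s)\le C\ell_s^{-d}\sum_yw(y)^2\norm{p_y(s)}_{2r}^2\,|\tilde b_y|^2 .
\end{align}

Consider first $s\ge t/2$. By (\ref{eq:decay2}), $w(y)^2\norm{p_y(s)}_{2r}^2\le C\ell_t^{-d}$. Viewing $\tilde Q(t-s)$ as a symmetric $2$-tensor, we have $8\sum_y|\tilde b_y|^2=\cD_0(\tilde Q(t-s))$. Thus $\beta(s)\le C\ell_t^{-2d}\cD_0(\tilde Q(t-s))$. We apply (\ref{eq:diss1}) to the transposed dynamics with $m=2$ and the weight $w^{-1}$. Together with (\ref{eq:S}), it bounds both the supremum and the integral of $\cD_0(\tilde Q(\cdot))$ over $[0,t]$ by $C|\tilde Q|_2^2$. These times therefore contribute at most $C\ell_t^{-2d}|\tilde Q|_2^2$ to (\ref{eq:beta}).

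Consider then $s\le t/2$. We apply Proposition \ref{th:cov} at time $t-s\ge1$ to each basis vector $\xi=a$, for arbitrary initial data $\psi'$, and with an exponent $\nu>\max(d,2|\alpha|)$. By (\ref{eq:weights}), for these data $\Theta(t-s,a)\le C\ell_t^{-d}w(a)^{-2}|w\psi'|^2$. Also, $\theta_L(t-s,a)$ is a diagonal quadratic form in $\psi'$. Hence $Q(t-s)$ is the sum of a diagonal matrix and a symmetric matrix $B$ with
\[
 |\psi'\cdot B\psi'|\le C\rho_t^{-1}\ell_t^{-d}|\tilde Q|_1\,|w\psi'|^2\qquad\text{for all }\psi' .
\]
It follows that $|\tilde b_y|\le\norm{w^{-1}Bw^{-1}}_{\rm op}\le C\rho_t^{-1}\ell_t^{-d}|\tilde Q|_1$. By (\ref{eq:beta2}) and (\ref{eq:decay3}),
\[
 \beta(s)\le C\rho_t^{-2}\ell_s^{-d}\,\ell_t^{-2d}|\tilde Q|_1^2 .
\]
Since $\ell_s^{-d}\le(1+s)^{-1/2}+L^{-d}$, both the supremum and the integral of $\rho_t^{-2}\ell_s^{-d}$ over $[0,t]$ are at most $C\vep_t$. This completes the proof.
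\end{proof}

The next Proposition shows that linear observables have nearly Gaussian moments. It does not require $\xi$ to be localized.

\begin{proposition}\label{th:gaussian}
Let $t\ge6$, let $w$ be a $\rho_t$-weight, and set $W:=\xi\cdot\psi(t)$. Then
\[
 \bigl|\E W^m-c_m(\E W^2)^{m/2}\bigr|\le C\vep_t\bigl(\ell_t^{-d/2}|w^{-1}\xi|\,|w\psi|\bigr)^m .
\]
\end{proposition}

\begin{proof}
Normalize $|w^{-1}\xi|=|w\psi|=1$ and write $\ell:=\ell_t$. For $s\in[t/3,2t/3]$, (\ref{eq:split}) gives $W=\zeta\cdot\chi$ with the independent vectors $\zeta:=w^{-1}\eta$ and $\chi:=w\psi(s)$. By Proposition \ref{th:decay}, for every $r\ge2$,
\begin{align}\label{eq:zetachi}
 \max_a\bigl(\norm{\zeta_a}_r^2+\norm{\chi_a}_r^2\bigr)\le C\ell^{-d},\qquad\sum_a\bigl(\norm{\zeta_a}_r^2+\norm{\chi_a}_r^2\bigr)\le C .
\end{align}

\emph{Step 1: inserting random signs.} For $j\in\{2,m\}$ set $f_s:=\E\chi^{\otimes j}$ and $\tilde f_s:=\E\zeta^{\otimes j}$, so that $\E W^j=(\tilde f_s,f_s)$. We integrate (\ref{eq:diss2}) over $[t/3,2t/3]$ and use (\ref{eq:decay1}):
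\[
 c\int_{t/3}^{2t/3}\rmd s\,\cD(f_s)\le\int_{t/3}^{t/3+1}\rmd s\,\norm{f_s}^2+C\rho_t^{-2}\int_{t/3}^{2t/3}\rmd s\,\norm{f_s}^2\le C\ell^{-jd/2}.
\]
The same bound holds for $\tilde f_s$. We can therefore fix one $s\in[t/3,2t/3]$ such that $\cD(f_s)+\cD(\tilde f_s)\le Ct^{-1}\ell^{-jd/2}$ for both values of $j$. By item 3 of Lemma \ref{th:paths},
\[
 |(\tilde f_s,f_s)-(\tilde f_s,\Pi f_s)|\le\norm{\tilde f_s-\Pi\tilde f_s}\,\norm{f_s-\Pi f_s}\le Ct^{-1}\ell^{-jd/2}.
\]
Let $\epsilon_a$ be independent symmetric signs, independent also of $\zeta$ and $\chi$, and let $W':=\sum_a\epsilon_a\zeta_a\chi_a$. Then $(\tilde f_s,\Pi f_s)=\E W'^j$, and thus
\begin{align}\label{eq:signs}
 |\E W^j-\E W'^j|\le Ct^{-1}\ell^{-jd/2},\qquad j\in\{2,m\}.
\end{align}
For odd $m$ this already proves the Proposition, since $\E W'^m=0$. From now on let $m=2n$ with $n\ge2$; the case $m=2$ is trivial.

\emph{Step 2: averaging over the signs.} Set $V:=\sum_a\zeta_a^2\chi_a^2$. We expand both $c_mV^n$ and the sign average of $W'^m$ as polynomials in the numbers $\zeta_a^2\chi_a^2$. The terms with $n$ distinct indices coincide, and the others are bounded by $CV^{n-2}\sum_a\zeta_a^4\chi_a^4$. By (\ref{eq:zetachi}), for every $r$,
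\[
 \norm V_r\le C\ell^{-d},\qquad\Bigl\Vert\sum_a\zeta_a^4\chi_a^4\Bigr\Vert_r\le C\ell^{-3d}.
\]
Therefore
\begin{align}\label{eq:rademacher}
 |\E W'^m-c_m\E V^n|\le C\ell^{-d}\ell^{-nd}.
\end{align}

\emph{Step 3: concentration of the variance.} Conditionally on $\eta$, $V$ is the quadratic form of $\psi(s)$ with $Q_a=\eta_a^2$, for which $\tilde Q_a=\zeta_a^2$. By (\ref{eq:zetachi}), the $L^r$-norms of $|\tilde Q|_2$ and $|\tilde Q|_1$ are at most $C\ell^{-d/2}$ and $C$, respectively. Since $\ell^{-d}\le\vep_t$, Lemma \ref{th:conc} gives
\[
 \norm{V-\E[V|\eta]}_r\le C\vep_t^{1/2}\ell^{-d}.
\]
Next, $\E[V|\eta]$ is the quadratic form of $\eta$ with $Q_a=\E\psi_a(s)^2$. We apply the Lemma to the transposed dynamics at time $t-s$, with the weight $w^{-1}$. Now $\tilde Q_a=\E\chi_a^2$, which obeys the same bounds. Altogether $\norm{V-\E V}_r\le C\vep_t^{1/2}\ell^{-d}$.

In the expansion of $\E V^n$ around $\E V$ the linear term vanishes. Hence
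\[
 |\E V^n-(\E V)^n|\le C\vep_t\ell^{-nd}.
\]
Finally, $\E V=\E W'^2=\E W^2+O(t^{-1}\ell^{-d})$ by (\ref{eq:signs}). Combining these two estimates with (\ref{eq:signs}) and (\ref{eq:rademacher}) proves the Proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $F$ has the form (\ref{eq:linform}). Choose $w(y):=[y-x]_{\rho_t}^{-\nu/2}$. Then
\[
 |w^{-1}\xi|\le C,\qquad\ell_t^{-d}|w\psi|^2=2\Theta(t,x).
\]
For $1\le t\le6$, both terms on the left of (\ref{eq:main}) are $O(\Theta^{m/2})$, by (\ref{eq:decay2}) and $\theta\le C\Theta$. For $t\ge6$, Proposition \ref{th:gaussian} gives
\[
 \E F(t,x)=c_m(\E W^2)^{m/2}+O(\vep_t\Theta^{m/2}),
\]
and Proposition \ref{th:cov} gives $\E W^2=|\xi|^2\theta+O(\vep_t\Theta)$. Since $c_m=0$ for odd $m$, and $\mean F_\theta=c_m(|\xi|^2\theta)^{m/2}$, the Theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:law}]
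Consider any sequence of sizes, times, sites and initial data with $\min(t,L)\to\infty$. Along a subsequence the bounded ratio $\theta/\Theta$ converges, and the kernel of $\Phi_L^{-1}$ converges pointwise. The Gibbs marginals on $\Lambda_0$ at temperature $\theta/\Theta$ then converge to a Gaussian measure, possibly degenerate. By Theorem \ref{th:main}, all moments of the rescaled local variables converge to those of the same measure. Since a Gaussian is determined by its moments, the convergence also holds in distribution. As the sequence was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:lln}]
We apply Lemma \ref{th:conc} with $Q_a=\varphi(a)/2$ and the weight from the proof of Theorem \ref{th:main}. It remains to replace $\E e_y(t)$ by $\theta(t,y)$. By Proposition \ref{th:cov}, their difference is at most $C\vep_t\Theta(t,y)\le C\vep_t[y-x]_{\rho_t}^\nu\Theta(t,x)$.
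\end{proof}

\section{On the sharpness of the results}
\label{sec:sharp}

The connectedness assumption cannot be dropped. If it fails, the support of $\Phi$ lies in a subgroup of some finite index $j\ge2$. When $j$ divides $L$, the cosets of this subgroup do not interact, and energy placed in one of them never reaches the others.

The error terms also have simple explanations. The term $L^{-d}$ is the difference between the microcanonical and canonical ensembles. The term $t^{-1/2}$ is the size of the heat current, which vanishes in every mixture of Gibbs states. At diffusive times in $d=1$ this correction was computed in \cite{LMN16}.

\begin{proposition}\label{th:sharp}
Neither term in the error of Theorem \ref{th:main} can be improved. More precisely:
\begin{enumerate}
\item For $F=p_0^4$ and any nonzero initial data,
\[
 \lim_{t\to\infty}\frac{|\E F(t,x)-\mean F_{\theta(t,x)}|}{\Theta(t,x)^2}=\frac3{L^d+1}.
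\]
\item Suppose $\Phi$ has finite range and $\psi=\sqrt2\,\bp_0$. There are $c,t_1>0$ such that, whenever $t_1\le t\le L^2$, we can find $s\in[t,2t]$, $x\in\Lambda_L$ and $z$ in the support of $\Phi$ with
\[
 |\E\,q_x(s)p_{x+z}(s)|\ge c\,s^{-1/2}\Theta(s,x),
\]
whereas $\mean{q_0p_z}_T=0$ for all $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $t\to\infty$, both $\theta$ and $\Theta$ tend to $\cE$. By Theorem \ref{th:global}, $\E F(t,x)$ tends to $\mean{p_0^4}_E^{\rm mc}=3\cE^2L^d/(L^d+1)$. This proves item 1.

For item 2, let $H_x:=\frac12p_x^2+\frac12q_x(\Phi_Lq)_x$, so that $\mean{H_x}_T=T$. Choose $k\in(2\pi/L)\Z$ with $2\pi\le k\sqrt t\le4\pi$. Set $\varphi(x):=\cos(kx_1)$ and $I(s):=\sum_x\varphi(x)\E H_x(s)$. We have $\sum_x\Theta(s,x)\le C$. Theorem \ref{th:main} and the Poisson summation formula thus give
\[
 I(s)=\rme^{-s\kappa_{11}k^2}+O(t^{-1/2}),\qquad t\le s\le2t .
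\]
For large $t$ it follows that $I(t)-I(2t)\ge c$, and so $|I'(s)|\ge c/t$ for some $s\in[t,2t]$. On the other hand,
\[
 I'(s)=\frac12\sum_{x,y}\Phi_L(x-y)\bigl(\varphi(x)-\varphi(y)\bigr)\E\,q_x(s)p_y(s).
\]
Hence $\sum_x|\E\,q_x(s)p_{x+z}(s)|\ge ct^{-1/2}$ for some $z$ in the support of $\Phi$. Comparison with $\sum_x\Theta(s,x)\le C$ yields the site $x$.
\end{proof}

Some questions are not settled by these arguments. Our constants grow with the degree $m$, and for this reason Corollary \ref{th:law} comes without a rate. They are also not uniform as $\gamma\to0$, so the kinetic regime is not covered. Finally, the proofs use pinning, which makes $\Omega^{\pm1}$ quasi-local, and they use the linearity of the forces in an essential way.

\appendix

\section{Local dynamics}
\label{sec:applocal}

In Fourier space $M$ acts as the matrix
\[
 \begin{pmatrix}0&\omega(k)\\-\omega(k)&-\gamma\end{pmatrix},
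\]
which has trace $-\gamma$ and determinant $\omega(k)^2>0$. Its eigenvalues thus have negative real parts. By compactness, its exponential is bounded by $C\rme^{-ct}$ for all $k$ in a complex neighborhood of the real torus. Shifting the Fourier contour and periodizing gives, for every $\gamma>0$,
\begin{align}\label{eq:Mdecay}
 |a\cdot\rme^{tM}b|+|\partial_t(a\cdot\rme^{tM}b)|\le C\rme^{-ct-c|a-b|_L}.
\end{align}
Since $\partial_s|\rme^{sM^T}\xi|^2=-2\gamma\sum_y(\xi\cdot\rme^{sM}\bp_y)^2$, we also have
\begin{align}\label{eq:mass}
 \int_0^\infty\rmd s\sum_y2\gamma(\xi\cdot\rme^{sM}\bp_y)^2=|\xi|^2 .
\end{align}

We lift $\mu_{t,x}$ to a function on $\Z^d$ supported in $[-L/2,L/2]^d$, sharing its value equally when a site has several representatives. The lifted kernel is nonnegative and even in $x$, and it has the following properties, uniformly in $L\ge L_0$.
\begin{enumerate}
\item $\mu_{t,x}+|\partial_t\mu_{t,x}|\le C\rme^{-ct-c|x|}$.
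\item $\int_0^\infty\rmd t\sum_x\mu_{t,x}=1$ and $\int_0^\infty\rmd t\sum_xt\mu_{t,x}=1/\gamma$.
\item There is an interval $I\subset(0,\infty)$ of positive length such that $\mu_{t,z}\ge c$ for all $t\in I$ and $z\in Z\cup\{0\}$.
\end{enumerate}
Item 1 and the first identity in item 2 follow from (\ref{eq:Mdecay}) and (\ref{eq:mass}). For the second identity, let $(u,p):=\rme^{tM}\bp_0$. Then
\[
 \partial_t(|u|^2+|p|^2)=-\sum_x\mu_{t,x},\qquad\partial_t\bigl(u\cdot\Omega^{-1}p+\tfrac\gamma2|\Omega^{-1}u|^2\bigr)=|p|^2-|u|^2 .
\]
The second relation shows that $|u|^2$ and $|p|^2$ have the same integral over $[0,\infty)$, which equals $1/(2\gamma)$. Partial integration of the first relation then gives the claim. Item 3 holds because $\bp_0\cdot\rme^{tM}\bp_0=1+O(t)$, and $\bp_z\cdot\rme^{tM}\bp_0=-\frac12\Phi_L(z)t^2+O(t^3)$ for $z\in Z$.

The finite volume diffusion matrix is defined from the lifted kernel by
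\[
 \kappa_L:=\frac\gamma2\sum_{x\in\Z^d}\bar\mu_x\,xx^T .
\]
By items 1 and 3, $c\le\kappa_L\le C$. Let $\phi_t(k)$ be the lower right entry of the exponential of $t$ times the above $2\times2$ matrix, and $\tilde\phi_t(x)$ its inverse Fourier transform on $\Z^d$. On $[-L/2,L/2]^d$, $\bp_x\cdot\rme^{tM}\bp_0$ differs from $\tilde\phi_t(x)$ by $O(\rme^{-ct-cL})$. Hence $\kappa_L$ differs by $O(\rme^{-cL})$ from
\[
 \gamma^2\int_0^\infty\rmd t\sum_x\tilde\phi_t(x)^2\,xx^T=\gamma^2\int\frac{\rmd k}{(2\pi)^d}\int_0^\infty\rmd t\,\nabla\phi_t\nabla\phi_t^T .
\]
The Laplace transform of $\phi_t$ is $\lambda/(\lambda^2+\gamma\lambda+\omega^2)$. By Plancherel's theorem, the last time integral equals
\[
 4\omega^2\,\nabla\omega\nabla\omega^T\int_\R\frac{\rmd v}{2\pi}\,\frac{v^2}{((\omega^2-v^2)^2+\gamma^2v^2)^2}=\gamma^{-3}\,\nabla\omega\nabla\omega^T .
\]
Thus $|\kappa_L-\kappa|\le C\rme^{-cL}$, with $\kappa$ given by (\ref{eq:kappa}).

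\section{Solution of the lattice renewal equation}
\label{sec:apprenewal}

Let $G:=\sum_{j\ge1}\mu^{*j}$, where the convolutions are taken in both space and time. We define $G$ and $D$ on $\Z^d$ using the lifted kernel. Their periodizations are the corresponding objects on $\Lambda_L$. The contour argument below follows \cite{L14}. Item 3 of Appendix \ref{sec:applocal} replaces the additional assumptions made there, and complex wave numbers provide the spatial decay.

\begin{proposition}\label{th:green}
There is $\beta>0$ such that for $t\ge0$, $\re k\in[-\pi,\pi]^d$ and $|\im k|\le\beta$,
\begin{align}\label{eq:greenk}
 |\FT G_t(k)-\gamma\rme^{-tk\cdot\kappa_Lk}|+|\rme^{-t\FT D(k)}-\rme^{-tk\cdot\kappa_Lk}|\le C\bigl(|k|^2\rme^{-ct|k|^2}+\rme^{-ct}\bigr)\rme^{Ct|\im k|^2}.
\end{align}
On $\Lambda_L$ we have $G_t\le Ch_t$ for all $t\ge0$, and for $t\ge1/4$ the kernel of $\rme^{-tD}$ and $G_t$ satisfy
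\begin{align}\label{eq:greenx}
 |G_t(x)-\gamma K_t^L(x)|+|\rme^{-tD}(x)-K_t^L(x)|\le C\rho_t^{-2}h_t(x).
\end{align}
\end{proposition}

\begin{proof}
Let $\tilde\mu(\lambda,k):=\int_0^\infty\rmd t\,\rme^{-\lambda t}\FT\mu_t(k)$ and $\cF:=1-\tilde\mu$. By item 1 of Appendix \ref{sec:applocal}, $\tilde\mu$ is analytic and has a bounded gradient for $\re\lambda\ge-c$, $|\im k|\le c$. By partial integration, $|\tilde\mu|\le C/(1+|\lambda|)$ there. Laplace inversion gives, for large $\lambda_0$,
\begin{align}\label{eq:laplace}
 \FT G_t(k)=\FT\mu_t(k)+\int_{\lambda_0-\ci\infty}^{\lambda_0+\ci\infty}\frac{\rmd\lambda}{2\pi\ci}\,\rme^{\lambda t}\,\frac{\tilde\mu(\lambda,k)^2}{\cF(\lambda,k)} .
\end{align}

For real $k\in[-\pi,\pi]^d$ and $\re\lambda\ge0$, items 2 and 3 imply
\[
 \re\cF(\lambda,k)\ge c\sum_{z\in Z\cup\{0\}}\int_I\rmd t\,\bigl(1-\rme^{-t\re\lambda}\cos(t\,\im\lambda+k\cdot z)\bigr).
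\]
The right hand side is continuous and independent of $L$. It vanishes only at $\lambda=0$, $k=0$: the term $z=0$ forces $\lambda=0$, and $Z$ generates $\Z^d$. For large $|\lambda|$ we have $\re\cF\ge1/2$. Using the gradient bound, we can thus find for every $\delta>0$ a number $\beta(\delta)\in(0,\delta/2]$ such that
\begin{align}\label{eq:away}
 \re\cF\ge c_\delta>0\quad\text{if }\ \re\lambda\ge-\beta(\delta),\quad|\im k|\le\beta(\delta),\quad\max(|\lambda|,|k|)\ge\delta .
\end{align}

Near the origin, item 2 and the evenness of $\mu$ give
\[
 \gamma\cF=\lambda+k\cdot\kappa_Lk+O(|\lambda|^2+|\lambda||k|^2+|k|^4),\qquad\gamma\partial_\lambda\cF=1+O(|\lambda|+|k|^2).
\]
Fix $\delta_1$ so that $|\gamma\partial_\lambda\cF-1|\le1/2$ for $|\lambda|,|k|\le\delta_1$, and set $\beta_1:=\beta(\delta_1)$. Then fix a small $\delta_2\le\beta_1$ such that $|\gamma\cF(0,k)|\le\beta_1/4$ for $|k|\le\delta_2$.

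For such $k$, the map $\lambda\mapsto\lambda-\gamma\cF(\lambda,k)$ is a contraction of the disc $|\lambda|\le\delta_1$. Hence $\cF$ has exactly one zero $\lambda(k)$ in the disc. It satisfies
\[
 |\lambda(k)|\le\beta_1/2,\qquad\lambda(k)=-k\cdot\kappa_Lk+O(|k|^4),
\]
and $|\gamma\cF|\ge|\lambda-\lambda(k)|/2$ throughout the disc. By this bound and (\ref{eq:away}), $|\cF|\ge c$ on the line $\re\lambda=-\beta_1$, and there are no other zeros to its right. Moving the contour in (\ref{eq:laplace}) to this line yields
\[
 \FT G_t(k)=\bigl(\gamma+O(|k|^2)\bigr)\rme^{t\lambda(k)}+O(\rme^{-ct}).
\]
We have $\re(k\cdot\kappa_Lk)\ge c|k|^2-C|\im k|^2$, and for small $\delta_2$ the same holds for $-\lambda(k)$. This proves the bound for $\FT G_t$ in (\ref{eq:greenk}) when $|k|\le\delta_2$.

If $|k|\ge\delta_2$ and $|\im k|\le\beta:=\beta(\delta_2)$, then by (\ref{eq:away}) the contour can be moved to $\re\lambda=-\beta$ without meeting a pole. Thus $\FT G_t(k)=O(\rme^{-ct})$, which again gives the claimed bound. The bound for $\rme^{-t\FT D}$ follows in the same two cases from $\FT D(k)=\gamma\cF(0,k)$.

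To return to position space, fix $x\in\Z^d$ and shift the inverse Fourier integrals to $\im k=\beta x/(|x|\rho_t)$, with no shift if $x=0$. This is allowed for $\FT G_t$ and $\FT D$ by periodicity, and for the Gaussian by its decay. The shift produces a factor $\rme^{-\beta|x|/\rho_t}$, and $t|\im k|^2\le\beta^2$. For $t\ge1/4$, the part of the Gaussian integral outside $[-\pi,\pi]^d$ is $O(\rme^{-ct})$, and the right hand side of (\ref{eq:greenk}) integrates to $O(\rho_t^{-d-2})$. On $\Z^d$ the differences in (\ref{eq:greenx}) are therefore bounded by $C\rho_t^{-d-2}\rme^{-\beta|x|/\rho_t}$. For $t\le1/4$, the same shift gives $G_t(x)\le C\rme^{-c|x|}$. Periodizing by (\ref{eq:period}) completes the proof.
\end{proof}

\end{document}
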